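\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}_n^{loc}}
\newcommand{\Cf}{\mathcal{C}_n^{\mathsf f}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\R}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\parag}[1]{\paragraph{#1.}}

\title{A short construction of the space of $n$-cycles\\ of a strongly $(n-2)$-concave complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barlet's theorem that the closed $n$-cycles of a strongly $(n-2)$-concave complex space form a reduced complex space, locally of finite dimension, which classifies analytic families. We first place the cycles near a given one in a finite dimensional manifold, and only then write their equations. The proof uses neither Banach analytic classifying spaces nor the existence of the space of compact cycles.
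\end{abstract}

\tableofcontents

\section{Introduction}

Answering a question of Siu, Barlet \cite{B17} extended his construction of the space of compact cycles \cite{B75} to the closed cycles of a sufficiently concave space. Our purpose is to prove his theorem directly from the elementary theory of branched coverings.

Throughout, $n\ge2$ and $Z$ is a reduced complex space which is {\bf strongly $(n-2)$-concave}. So there is a proper $\mathcal C^2$ function $\varphi:Z\to\,]0,2]$ which, near each point outside $K:=\varphi^{-1}([1,2])$, is induced in a local embedding by a function whose Levi form has at most $n-2$ non positive eigenvalues. For $\beta\in[0,1[$ we put $Z_\beta:=\{\varphi>\beta\}$, so that $Z_0=Z$. We write $\Cl(Z)$ for the space of closed $n$-cycles and $\Cf(Z)$ for the space of those with finitely many irreducible components.

\begin{thm}\label{T1}
For each $\beta\in[0,1[$, the space $\Cf(Z_\beta)$ with its sheaf of holomorphic functions is a reduced complex space, locally of finite dimension.
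\end{thm}

\begin{thm}\label{T2}
For each $\beta\in\,]0,1[$, every $n$-cycle in $Z_\beta$ has finitely many irreducible components and extends uniquely to $Z$. The restriction map $\Cf(Z)\to\Cf(Z_\beta)$ is biholomorphic.
\end{thm}

Here are the definitions, which come from \cite{B75} and \cite{B08}; see also \cite{BM1,BM23}.

\begin{defn}
A {\bf scale} $E=(U,B,j)$ on $Z$ consists of bounded polydiscs $U\subset\C^n$, $B\subset\C^p$ and a closed embedding $j=(t,x)$ of an open subset of $Z$ into a neighbourhood of $\bar U\times\bar B$. Its {\bf center} is $j^{-1}(U\times B)$. It is {\bf adapted} to a cycle $X$ if $|X|$ misses $j^{-1}(\bar U\times\partial B)$. In the center, $X$ is then a branched covering of $U$ of some degree $k$, and its fibers define the holomorphic {\bf classifying map} $f_X:U\to\Sym^k(B)$.
\end{defn}

The topology of $\Cl(Z)$ is generated by the conditions ``$E$ is adapted to $X$, with degree $k$''. For $\Cf(Z)$ one adds the conditions ``each irreducible component of $X$ meets $W$'', where $W\subset\subset Z$ is open.

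\begin{defn}\label{family}
A {\bf parameter set} is an \emph{arbitrary} subset $S$ of a complex Banach space. A map on $S$ is {\bf holomorphic} at a point if it is induced near that point by a holomorphic map on an ambient neighbourhood. A family $(X_s)_{s\in S}$ of $n$-cycles is {\bf analytic at $s_0$} if it is continuous at $s_0$ as a map to $\Cl(Z)$ and if, in each scale adapted to $X_{s_0}$, the map $(s,t)\mapsto f_{X_s}(t)$ is holomorphic on $S_0\times U$ for some neighbourhood $S_0$ of $s_0$.
\end{defn}

Reduced complex spaces and Banach analytic sets are locally parameter sets. For the latter, \cite{B75} adds an isotropy condition, which is automatic by the remark after Proposition \ref{criterion}. An analytic family is {\bf $\mathsf f$-analytic} if, locally on $S$, some compact subset of $Z$ meets all irreducible components of all its cycles. A continuous function on an open subset of $\Cf(Z)$ is {\bf holomorphic} if it is so along each $\mathsf f$-analytic family parametrized by a Banach analytic set.

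The construction gives the main result in the following form.

\begin{cor}\label{main}
The reduced complex space $\Cf(Z)$, with its tautological family, represents the functor of $\mathsf f$-analytic families of $n$-cycles in $Z$, both on reduced complex spaces and on Banach analytic sets. Every analytic family in $Z$ is $\mathsf f$-analytic.
\end{cor}

These statements contain Theorems 1.1 and 1.2 and Corollary 1.5 of \cite{B17}, because any neighbourhood of $\varphi^{-1}([\alpha,2])$ contains some $Z_\beta$ with $\beta<\alpha$.

\parag{Earlier work and method}
The proof in \cite{B17} patches local cycles inside Banach analytic sets, and then shows that the result has finite dimension. This requires the Banach analytic structure on isotropy data and the change of projection theorem of \cite{B75}. It also uses the space of compact cycles, the extension theorem of \cite{ST}, an analytic extension criterion from \cite{BM1}, and the openness of analyticity from \cite{B15}. We assume none of these results.

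The main simplification is to reverse the two steps. Since a parameter set needs no equations, the compactness argument applies directly to the \emph{set} of classifying maps of global cycles. Patching then takes place in finite dimension, where normalization is available and isotropy data are not needed. There are two further simplifications. We change projections one coordinate at a time, so the residue theorem in a disc suffices. And one kind of Hartogs scale, available at critical points of $\varphi$ too, extends cycles, continuity and analyticity.

Several ideas are borrowed. The use of traces of forms and of slightly tilted projections is due to Barlet \cite{B75}, and Proposition \ref{criterion} is a version of his change of projection theorem. Exchanging parameters one at a time is a standard device of local algebra. The compact operator argument is that of Douady \cite{D66}, also used in \cite{B75,B17}. The idea of combining it with Hartogs figures comes from \cite{B17}, as do Lemmas \ref{max} and \ref{ftop}, which we reprove. Proposition \ref{extension} goes back to Rothstein \cite{R55}, Fujimoto \cite{F66} and Siu--Trautmann \cite{ST}. We prove it by the classical method of symmetric functions.

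\parag{Remark}
It is asked in \cite{B17} whether the theorem holds for $(n-1)$-cycles. This fails already for $n=2$. The complement $Z$ in $\mathbb P_2$ of the closed unit ball of $\C^2$ is strongly $0$-concave. Let $g$ be holomorphic on $\{|\zeta|>1/2\}$ with $\sup|g|<1/2$. Its graph, completed at infinity, meets $Z$ in a closed curve, which depends continuously and injectively on $g$. So the space of $1$-cycles is not of finite dimension near the line $g=0$.

\section{Change of projection}

Concavity plays no role in this section.

\subsection{Branched coverings}

We use the following basic facts. For the first three see \cite[Chapter I, \S4 and Chapter IV, \S\S1--2]{BM1}.

\begin{enumerate}
\item[(F1)] The power sums $\sum_\nu x_\nu^m$, $1\le|m|\le k$, embed $\Sym^k(\C^p)$ as a closed algebraic subset of a vector space, and we regard classifying maps as vector valued in this way. Symmetric holomorphic functions are holomorphic on the quotient. In particular, if $g$ is holomorphic on an open subset of $\C^n\times\C^p$, then $\sum_\nu g(t,x_\nu)$ is holomorphic on the open subset of $\C^n\times\Sym^k(\C^p)$ where it is defined.

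\item[(F2)] For a domain $U\subset\C^n$, the map $X\mapsto f_X$ is a bijection from the $n$-cycles in $U\times B$ which are proper of degree $k$ over $U$ onto the holomorphic maps $U\to\Sym^k(B)$.

\item[(F3)] The space $\Cl(Z)$ is Hausdorff and second countable. Missing a compact set and meeting an open set are open conditions. Convergence of cycles is local on $Z$. For cycles in the center of a scale which are proper of degree $k$ over $U$, it amounts to locally uniform convergence of the classifying maps.

\item[(F4)] (Abel's theorem.) Let $X$ be such a cycle, with points $z_1,\dots,z_k$ above $t$, and let $\omega$ be a holomorphic $n$-form near $|X|$. Put $dt:=dt_1\wedge\dots\wedge dt_n$. The {\bf trace} $\sum_\nu(\omega/dt)(z_\nu)$, defined off the branch locus, extends holomorphically to $U$. Indeed it is the coefficient of the direct image of $\omega\wedge[X]$, a current which is $\bar\partial$-closed by \cite{L57}.
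\end{enumerate}

\subsection{Banachization}

Let $\B(U)$ be the Banach space of bounded holomorphic functions on $U$.

\begin{lemma}\label{cauchy}
Let $S$ be a parameter set, let $U\subset\subset U^+$ be polydiscs and let $\Theta$ be the distinguished boundary of $U^+$. For each $s\in S$ let $f(s,\cdot)$ be holomorphic near $\bar U^+$. If $f$ is holomorphic at each point of $\{s_0\}\times\Theta$, then $s\mapsto f(s,\cdot)\in\B(U)$ is holomorphic at $s_0$. In particular $f$ is holomorphic on $S_0\times U$ for some neighbourhood $S_0$ of $s_0$.
\end{lemma}

\begin{proof}
Cut $\Theta$ into finitely many Borel sets $\Theta_l$ such that $f$ has a bounded holomorphic extension $F_l$ to the product of an ambient ball around $s_0$ and a neighbourhood of $\bar\Theta_l$. Then
$$s\longmapsto\frac1{(2i\pi)^n}\sum_l\int_{\Theta_l}\frac{F_l(s,\zeta)\,d\zeta}{(\zeta_1-t_1)\cdots(\zeta_n-t_n)}$$
maps this ball holomorphically to $\B(U)$. On $S$ it equals $f(s,\cdot)$, by Cauchy's formula.
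\end{proof}

For the rest of this section, $(X_s)_{s\in S}$ is a family on a parameter set, continuous at $s_0$, and ``adapted'' means adapted to $X_{s_0}$. An adapted scale is {\bf good} if $(s,t)\mapsto f_{X_s}(t)$ is holomorphic at each point of $\{s_0\}\times U$. A scale stays adapted when $U$ is slightly enlarged, so the lemma has the following consequence.

\begin{cor}\label{banach}
The family is analytic at $s_0$ if and only if all adapted scales are good. In that case, in each adapted scale, $s\mapsto f_{X_s}$ is holomorphic at $s_0$ for the sup norm on $U$.
\end{cor}

\subsection{Exchanging one coordinate}

Fix $z\in|X_{s_0}|$. A {\bf projection at $z$} is a holomorphic germ $\pi:(Z,z)\to\C^n$ such that $z$ is isolated in its fiber in $|X_{s_0}|$. Let $x$ be a local embedding of $Z$ with $x(z)=0$. Choose a small polydisc $B$ around $0$, then a small polydisc $U$ around $\pi(z)$. The scale $(U,B,(\pi,x))$ is adapted, and $z$ is the only point of $X_{s_0}$ above $\pi(z)$. By (F3), the points of $X_s$ above $t$ tend to $z$ when $(s,t)\to(s_0,\pi(z))$.

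So each germ $\omega$ of holomorphic $n$-form at $z$ has a {\bf local trace} $\tau_\pi(\omega)$. This is a germ of function on $S\times\C^n$ at $(s_0,\pi(z))$, independent of the choices. We say that {\bf $\pi$ controls $\omega$} if $\tau_\pi(g\omega)$ is holomorphic for all $g\in\mathcal O_{Z,z}$. The forms controlled by $\pi$ form an $\mathcal O_{Z,z}$-module. We write $d\pi:=d\pi_1\wedge\dots\wedge d\pi_n$.

\begin{lemma}\label{exchange}
Let $\pi$ and $\pi'$ be projections at $z$ which differ in only one coordinate. If $\pi$ controls $d\pi$ and $\omega$, then $\pi'$ controls $\omega$.
\end{lemma}

\begin{proof}
As $\pi$ controls each $g\omega$, it is enough to show that $\tau_{\pi'}(\omega)$ is holomorphic. We may assume that $\pi=(a,c)$ and $\pi'=(b,c)$ vanish at $z$, with $a$ and $b$ scalar. We use the same $B$ for both. Let $z_1,\dots,z_k$ be the points of $X_s$ where $\pi=(u,v)$, counted with multiplicity, and put
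$$P(w):=\prod_\nu\big(b(z_\nu)-w\big),\qquad \frac{P(w)-P(y)}{y-w}=\sum_{l<k}Q_l(w)\,y^l .$$
The coefficients of $P$ and of the $Q_l$ are polynomials in the $\tau_\pi(b^m d\pi)$, so they are holomorphic in $(s,u,v)$. Taking $y=b(z_\nu)$ gives, off the branch locus,
$$R(s,u,v,w):=\frac1{P(w)}\sum_{l<k}Q_l(w)\,\tau_\pi(b^l\omega)=\sum_\nu\frac{(\omega/d\pi)(z_\nu)}{b(z_\nu)-w}.$$
Fix $r>0$ so small that the numerator and the denominator of $R$ extend holomorphically to an ambient neighbourhood of $\{s=s_0,\ |u|\le r,\ v=0,\ w=0\}$. On this set $P$ vanishes only at $u=0$, because $z$ is the only zero of $\pi'$ on $|X_{s_0}|$ in $B$. Hence the right hand side of
\begin{equation}\label{res}
\tau_{\pi'}(\omega)(s,w,v)=\frac1{2i\pi}\int_{|u|=r}R(s,u,v,w)\,du
\end{equation}
is holomorphic at $(s_0,0,0)$. It remains to prove this equality near that point.

Fix $s$. Both sides are continuous in $(w,v)$. Discarding a null set of $(w,v)$, we may assume that no point of $X_s$ where $\pi'=(w,v)$ lies over the branch locus of $\pi$ or of $\pi'$. These points are close to $z$, so they satisfy $|a|<r$, and they account for all the poles of $u\mapsto R$. Near each of them $|X_s|$ is a manifold with coordinates $(a,c)$, on which $d\pi'=(\partial b/\partial a)\,d\pi\neq0$. So such a point contributes the residue
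$$\frac{\omega/d\pi}{\partial b/\partial a}=\frac{\omega}{d\pi'},$$
multiplied by its multiplicity in $X_s$. The residue theorem gives \eqref{res}.
\end{proof}

\subsection{A criterion for analyticity}

\begin{defn}
Let $E=(U,B,(t,x))$ be a scale and put $x_0:=0$. For a small $\varepsilon>0$ and for $\iota\in\{0,\dots,p\}^n$ let
$$t^\iota:=(t_1+\varepsilon x_{\iota_1},\dots,t_n+\varepsilon x_{\iota_n}).$$
The finitely many scales $(U,B,(t^\iota,x))$ form a {\bf fan} of $E$. Its {\bf center} is the intersection of their centers. A fan is adapted, or good, if all its scales are.
\end{defn}

If $E$ is adapted and $\varepsilon$ is small enough, the fan is adapted and its center contains any prescribed compact subset of the center of $E$.

\begin{prop}\label{criterion}
If an open set $\Omega\subset Z$ is covered by centers of good fans, then $(X_s\cap\Omega)_{s\in S}$ is analytic at $s_0$. In particular, analyticity at $s_0$ is a local property on $Z$.
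\end{prop}

\begin{proof}
Let $z\in|X_{s_0}|$ lie in the center of a good fan. Each $t^\iota$ controls $dt^\iota$: apply (F1) to the function equal to $g$ near $z$ and to $0$ near the other points of the fiber. We can pass from $t^\iota$ to $t$ within the fan by changing one coordinate at a time. So $t$ controls every $dt^\iota$, by Lemma \ref{exchange}. By multilinearity these forms span all the $n$-forms $dt_J\wedge dx_I$. Therefore $t$ controls all $n$-forms.

By Lemma \ref{exchange}, the property of controlling all $n$-forms survives a change of one coordinate. Now any two projections $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ at $z$ are joined by a chain of such changes. Indeed, we can choose linear forms $\ell_1,\dots,\ell_n$ in a local embedding, one after the other, so that
$$(\ell_1,\dots,\ell_i,a_{i+1},\dots,a_n)\quad\text{and}\quad(\ell_1,\dots,\ell_i,b_{i+1},\dots,b_n)$$
are projections. In both lists the coordinates other than $\ell_i$ cut out a curve germ in $|X_{s_0}|$ at $z$, and $\ell_i$ need only be non constant on each branch of these two curves.

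So all local traces at $z$ are holomorphic, for all projections. In any adapted scale on $\Omega$, the trace of a holomorphic $n$-form is, near $(s_0,t)$, the sum of its local traces at the points above $t$. Hence it is holomorphic there. Taking the forms $x^m dt$ shows that the scale is good, and Corollary \ref{banach} applies.
\end{proof}

\parag{Remark}
With Lemma \ref{cauchy}, this proof shows that in an analytic family the traces of the forms $x^m\,dt_J\wedge dx_I$ are holomorphic in $(s,t)$. This is the isotropy condition of \cite{B75}.

\section{Hartogs figures}

\subsection{The local construction}

\begin{lemma}\label{max}
Let $Y$ be a locally closed analytic subset of $Z$ of pure dimension $n$. Then $\varphi_{|Y}$ has no local maximum outside $K$. Hence each irreducible component of an $n$-cycle in $Z_\beta$ meets $K$, and such a cycle is determined by its restriction to any neighbourhood of $K$.
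\end{lemma}

\begin{proof}
In a local embedding at $y\in Y\setminus K$, the function $\varphi$ is strictly plurisubharmonic near $y$ on an affine subspace of codimension $n-2$ through $y$. This subspace meets $Y$ in positive dimension at $y$, so $y$ is not a local maximum. On a non empty closed subset of $Z_\beta$ the proper function $\varphi$ attains its maximum, which gives the second assertion.
\end{proof}

\begin{lemma}\label{hartogs}
Let $\gamma\in\,]0,1[$, let $X$ be an $n$-cycle in $Z_\gamma$ and let $\varphi(z)=\gamma$. There is a scale $(U,B,j)$ on $Z$, with polydiscs centered at $j(z)=0$, which has the following properties. We write $U=\Delta\times V\subset\C\times\C^{n-1}$ and $t=(t_1,t')$.
\begin{enumerate}
\item[\rm i)] $j^{-1}(\bar U\times\partial B)\subset Z_\gamma\setminus|X|$.
\item[\rm ii)] $j^{-1}(H\times\bar B)\subset Z_\gamma$, where $H=(\partial\Delta\times\bar V)\cup(\bar\Delta\times\{v_0\})$ for some $v_0\in V$.
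\item[\rm iii)] $\varphi$ is strictly plurisubharmonic on the fibers of $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify a neighbourhood of $z$ with an analytic subset of a ball $G\subset\C^N$ centered at $z=0$, to which $\varphi$ extends with the stated condition on its Levi form. Let $x$ be the coordinates. We may assume $N\ge n$, by adding coordinates and adding their squared moduli to $\varphi$.

The locally closed analytic set $Y:=|X|\cap G$ does not contain $0$. So if $h$ is a polynomial and $q$ is a generic homogeneous polynomial of given degree, the equation $h+q=0$ lowers the dimension of $Y$. To see this, pick a point on each of its countably many components and use Baire's theorem. The same holds for analytic subsets of $Y$.

Choose in this way linear forms $t_3,\dots,t_n$ such that the Levi form at $0$ is positive definite on their common kernel $L$, and $\dim(Y\cap L)\le2$. By Taylor's formula, $\varphi\ge\gamma+\R h+2c|x|^2$ on $L$ near $0$, where $c>0$ and $h$ is a holomorphic polynomial with $h(0)=0$. Put $t_2:=h+q$, with $q$ a small generic quadratic form, and let $t_1$ be a generic linear form. Then $Y\cap\{t=0\}$ is countable. After shrinking $G$ we have iii) and
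\begin{equation}\label{levi}
\varphi\ge\gamma+\R t_2+c|x|^2\quad\text{on } L\cap G.
\end{equation}

Put $j:=(t,x)$, and take a polydisc $B\subset\subset G$ centered at $0$ whose boundary avoids the countable set $Y\cap\{t=0\}$. By \eqref{levi}, $\varphi>\gamma$ on $\{t'=0\}\setminus\{0\}$. So the compact set $j^{-1}(\{0\}\times\partial B)$ lies in the open set $Z_\gamma\setminus|X|$, and i) holds for $U$ small. The compact set $j^{-1}(\partial\Delta\times\{0\}\times\bar B)$ also lies in $Z_\gamma$, and shrinking $V$ gives ii) above $\partial\Delta\times\bar V$. Finally \eqref{levi} gives ii) above $\bar\Delta\times\{v_0\}$ for $v_0=(\delta,0,\dots,0)\in V$ with $\delta>0$.
\end{proof}

By compactness, ii) remains true with $H$ replaced by an open Hartogs figure
$$H':=(A\times V)\cup(\Delta\times V_0)\subset U,$$
where $A\subset\Delta$ is a thin annulus along $\partial\Delta$ and $V_0$ is a small polydisc around $v_0$.

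\subsection{Extension of cycles and of families}

\begin{prop}\label{extension}
For $\alpha\in\,]0,1[$, every $n$-cycle $X$ in $Z_\alpha$ extends uniquely to $Z$.
\end{prop}

\begin{proof}
Let $\gamma$ be the infimum of the $\beta\le\alpha$ such that $X$ extends to $Z_\beta$. These extensions are unique by Lemma \ref{max}, so they define a cycle in $Z_\gamma$, still denoted by $X$. Suppose that $\gamma>0$.

Let $\varphi(z)=\gamma$ and take the scale of Lemma \ref{hartogs}, with center $D_z$. By i), there is a concentric polydisc $B'\subset\subset B$ such that $x\in B'$ on $|X|\cap D_z$. Above $H'$ the cycle $X$ is therefore classified by a holomorphic map $f:H'\to\Sym^k(B')$. By Hartogs' theorem $f$ extends to $U$. The extension takes values in $\Sym^k(\C^N)$ by the identity theorem. It takes values in $\Sym^k(B')$ by the maximum principle, since the largest modulus of a given coordinate of the points of $f(t)$ is plurisubharmonic in $t$. So it classifies a cycle $X_z$ in $U\times B$. Each component of $X_z$ covers $U$ and lies in $j(D_z)$ above $H'$, hence everywhere. Thus $X_z$ is a cycle in $D_z$, equal to $X$ above $H'$.

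We claim that $X_z=X$ on $D_z\cap Z_\gamma$. The support $Y$ of their difference has pure dimension $n$, has no point above $A\times V$, and satisfies $x\in B'$. If $y\in Y$, the part of the slice $Y\cap\{t'=t'(y)\}$ where $\varphi\ge\varphi(y)$ is therefore compact. So $\varphi$ attains a maximum on this slice, which has positive dimension at each point. This contradicts iii) and proves the claim.

For two such points $z$ and $w$, the support of $X_z-X_w$ in $D_z\cap D_w$ lies in $\{\varphi\le\gamma\}$. By Lemma \ref{max} it lies in $\{\varphi<\gamma\}$. Cover $\{\varphi=\gamma\}$ by finitely many open sets $D'_z\subset\subset D_z$. By compactness, for $\beta<\gamma$ close to $\gamma$, these sets and $Z_\gamma$ cover $Z_\beta$, and $X_z=X_w$ on $D'_z\cap D'_w\cap Z_\beta$. So $X$ extends to $Z_\beta$, a contradiction.
\end{proof}

\begin{prop}\label{propagation}
Let $(X_s)_{s\in S}$ be a family of $n$-cycles in $Z$, indexed by a topological space, and let $\alpha\in\,]0,1[$. If $(X_s\cap Z_\alpha)$ is continuous at $s_0$, so is $(X_s)$. If $S$ is a parameter set and $(X_s\cap Z_\alpha)$ is analytic at $s_0$, so is $(X_s)$.
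\end{prop}

\begin{proof}
Both properties are local on $Z$, by (F3) and Proposition \ref{criterion}. So, for either of them, there is a least $\gamma\ge0$ such that it holds on $Z_\gamma$. Suppose that $\gamma>0$. Any neighbourhood of $\{\varphi\ge\gamma\}$ contains some $Z_\beta$ with $\beta<\gamma$. To reach a contradiction it is therefore enough to prove the property near each $z$ with $\varphi(z)=\gamma$. Take the scale given by Lemma \ref{hartogs} for $X_{s_0}\cap Z_\gamma$.

\emph{Continuity.} By i), the scale is adapted to $X_s$ for $s$ near $s_0$. Its part above $A\times V$ lies in $Z_\gamma$. So the degree is constant near $s_0$, and $f_{X_s}\to f_{X_{s_0}}$ locally uniformly on $A\times V$. By the maximum principle the same holds on $U$, which gives continuity in the center.

\emph{Analyticity.} We now know that the family is continuous at $s_0$ on $Z$. For $\varepsilon$ small, all scales of the fan still satisfy i) and ii), by compactness, and have $z$ in their centers. So their classifying maps are holomorphic at the points of $\{s_0\}\times A\times V$, for $A$ thin enough. Now $A\times V$ contains the distinguished boundaries of polydiscs which exhaust $U$. The fan is therefore good by Lemma \ref{cauchy}, and Proposition \ref{criterion} applies.
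\end{proof}

\section{Finiteness of the space of $n$-cycles}

\subsection{Two lemmas}

\begin{lemma}\label{ftop}
For $\beta\in[0,1[$ we have $\Cf(Z_\beta)=\Cl(Z_\beta)$ as topological spaces, and every analytic family in $Z_\beta$ is $\mathsf f$-analytic.
\end{lemma}

\begin{proof}
All irreducible components meet the compact set $K$, so only the equality of the topologies needs proof. Let $X_\nu\to X$ in $\Cl(Z_\beta)$ and let the open set $W$ meet each component of $X$. Suppose that infinitely many $X_\nu$ have a component $\Gamma_\nu$ which misses $W$. Apply Montel's theorem in countably many scales adapted to $X$ whose centers cover $Z_\beta$. A subsequence of $(\Gamma_\nu)$ then converges to a cycle $\Gamma$ with $|\Gamma|\subset|X|$. By (F3), $\Gamma$ meets $K$ and misses $W$. This is absurd, since its components are components of $X$.
\end{proof}

\begin{lemma}\label{equal}
Let $(Y_s)$ and $(Y'_s)$ be continuous families of $n$-cycles parametrized by a reduced complex space $T$, whose graphs $\{(s,z):z\in|Y_s|\}$ and $\{(s,z):z\in|Y'_s|\}$ are analytic. Let $(U,B,j)$ be a scale adapted to all these cycles, with the same degree. Then the set of $s$ such that $Y_s=Y'_s$ in the center of the scale is analytic in $T$.
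\end{lemma}

\begin{proof}
Normalization is finite and surjective, and finite maps send analytic sets to analytic sets. So we may assume $T$ normal. In the scale, the graph of $(Y_s)$ is finite over $T\times U$. It is therefore an unramified covering outside a nowhere dense analytic subset of $T\times U$. There $f_{Y_s}(t)$ consists locally of distinct holomorphic branches, whose multiplicities are locally constant by continuity. So the continuous map $(s,t)\mapsto f_{Y_s}(t)$ is generically holomorphic, hence holomorphic by Riemann's extension theorem. The same holds for $(Y'_s)$, and our set is defined by the equations $f_{Y_s}(t)=f_{Y'_s}(t)$, $t\in U$.
\end{proof}

\subsection{The finiteness theorem}

\begin{thm}\label{chart}
Each $X_0\in\Cl(Z)$ has an open neighbourhood $\mathcal V$ with a homeomorphism $\Phi$ onto an analytic subset of a finite dimensional complex manifold, such that a family $(X_s)$ in $\mathcal V$, on any parameter set, is analytic if and only if $s\mapsto\Phi(X_s)$ is holomorphic.
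\end{thm}

\begin{proof}
For each $z\in K$ choose a scale $(U,B,j)$, with polydiscs centered at $j(z)=0$, such that $|X_0|$ meets $j^{-1}(\{0\}\times\bar B)$ at most in $z$. Shrink $U$ so that $|X_0|$ misses $j^{-1}(\bar U\times(\bar B\setminus\frac12B))$. Finitely many of the sets $j^{-1}(\frac12U\times\frac12B)$ cover $K$, and so they cover $\{\varphi\ge\alpha\}$ for some $\alpha\in\,]0,1[$.

Replace each of these finitely many scales by a fan, and list all the resulting scales as $E_i=(U_i,B_i,j_i)$. Put $E'_i:=(\frac12U_i,\frac12B_i,j_i)$, and let $D'_i\subset\subset D_i$ be the centers of $E'_i$ and $E_i$. For $\varepsilon$ small enough:
\begin{enumerate}
\item[a)] the $E'_i$ make up fans whose centers cover $Z_\alpha$;
\item[b)] $X_0$ misses each $j_i^{-1}(\bar U_i\times(\bar B_i\setminus\frac12B_i))$;
\item[c)] in each $E_i$, the points of $X_0$ above $0$ lie in $Z_\alpha$.
\end{enumerate}
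Let $\mathcal U$ be the open set of cycles which satisfy b) and have the same degree $k_i$ as $X_0$ in each $E_i$. Their classifying maps in the $E_i$ define
$$\Phi:\mathcal U\longrightarrow\mathcal E:=\prod_i\B(U_i)^{N_i},$$
where $N_i$ is the number of power sums in (F1). This map is continuous, by (F3) applied to slightly larger scales. The restriction map $\rho:\mathcal E\to\mathcal E':=\prod_i\B(\frac12U_i)^{N_i}$ is compact, by Montel's theorem. Put
$$S:=\Phi(\mathcal U),\qquad S':=\rho(S),\qquad e_0:=\Phi(X_0).$$

\medskip\noindent
{\bf Step 1. The sets $S'$ and $S$ carry analytic families.}
The point $\rho\Phi(X)$ consists of the classifying maps of $X$ in the $E'_i$. It determines $X$ on $Z_\alpha$, hence on $Z$. So we have a tautological family on the parameter set $S'$. It is continuous on $Z_\alpha$ by (F3), hence on $Z$ by Proposition \ref{propagation}. At each point of $S'$ the scales $E'_i$ are good, because evaluation $(f,t)\mapsto f(t)$ is holomorphic. By a) and Proposition \ref{criterion} the family is analytic on $Z_\alpha$, and by Proposition \ref{propagation} it is analytic on $Z$. Pulling it back by $\rho$, we see that $\Phi:\mathcal U\to S$ is a homeomorphism and that $\Phi^{-1}$ is an analytic family.

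\medskip\noindent
{\bf Step 2. Near $e_0$, the set $S$ lies in a manifold of finite dimension.}
Apply Corollary \ref{banach} to the family on $S'$ and to the larger scales $E_i$. We obtain a holomorphic map $G$ from a neighbourhood of $\rho(e_0)$ in $\mathcal E'$ to $\mathcal E$ such that
$$e=G(\rho(e))\qquad\text{for all $e\in S$ near $e_0$.}$$
The differential of $\mathrm{id}-G\circ\rho$ at $e_0$ is the identity minus a compact operator. So its kernel has finite dimension, and its range is closed and of finite codimension. Compose $\mathrm{id}-G\circ\rho$ with a continuous linear projection onto this range. By the implicit function theorem, the zeros of the composite near $e_0$ form a finite dimensional submanifold $M$ of $\mathcal E$. It contains a neighbourhood of $e_0$ in $S$.

\medskip\noindent
{\bf Step 3. Near $e_0$, the set $S$ is analytic in $M$.}
We shrink $M$ around $e_0$ when necessary, and use the fact that any intersection of analytic subsets of $M$ is analytic. We impose three conditions on $e=(f_i)\in M$, all of which hold on $S\cap M$.

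First, each $f_i$ must take values in $\Sym^{k_i}(\C^{p_i})$, where $p_i=\dim B_i$. This is an analytic condition by (F1). As $e$ is uniformly close to $e_0$, the values then lie in $\Sym^{k_i}(\frac12B_i)$. So $f_i$ classifies a cycle $Y_i(e)$ in $U_i\times B_i$.

Second, $Y_i(e)$ must lie in $j_i(D_i)$. Writing $f_i(t)=[x_1,\dots,x_{k_i}]$, we express this by the equations $\sum_\nu g(t,x_\nu)=0$, for all $t\in U_i$ and all $g\in\mathcal O(U_i\times B_i)$ which vanish on $j_i(D_i)$. They are holomorphic in $e$ by (F1). They suffice, because the equations for the powers of $g$ force each $g(t,x_\nu)$ to vanish, and these $g$ define $j_i(D_i)$ by Cartan's Theorem A. We now have an analytic subset $T\subset M$ on which each $Y_i$ is a continuous family of cycles in $D_i$. Its graph is analytic, being defined by $\prod_\nu\ell(x-x_\nu)=0$ for all linear forms $\ell$.

Third, the $Y_i(e)$ must patch. For each pair $(i,l)$, cover the compact set $\bar D'_i\cap\bar D'_l$ by the centers of finitely many scales on $D_i\cap D_l$ adapted to $X_0$. For $e\in T$ near $e_0$ they are adapted to $Y_i(e)$ and $Y_l(e)$, with the degrees of $X_0$. We require that $Y_i(e)=Y_l(e)$ in all these centers. By Lemma \ref{equal} this defines an analytic subset $T'\subset T$.

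It remains to show that $T'\subset S$ near $e_0$. For $e\in T'$ the cycles $Y_i(e)\cap D'_i\cap Z_\alpha$ glue to a cycle in $Z_\alpha$. By Propositions \ref{extension} and \ref{propagation} it extends to a cycle $X(e)$ in $Z$ which depends continuously on $e$, and $X(e_0)=X_0$. So $X(e)\in\mathcal U$ for $e$ near $e_0$. By b) and c), for $(e,t)$ near $(e_0,0)$, the points of $X(e)$ and of $Y_i(e)$ above $t$ in the scale $E_i$ all lie in $D'_i\cap Z_\alpha$, where these two cycles coincide. Their classifying maps thus agree near $0$, hence on $U_i$. This means that $e=\Phi(X(e))\in S$.

\medskip\noindent
{\bf Step 4. The universal property.}
Put $\mathcal V:=\Phi^{-1}(M)$, with $M$ small enough that $S\cap M$ is open in $S$ and analytic in $M$. If $(X_s)$ is an analytic family in $\mathcal V$, then $s\mapsto\Phi(X_s)$ is holomorphic as a map to $\mathcal E$, by Corollary \ref{banach}. It is then holomorphic as a map to $M$, which is locally a holomorphic retract of an open subset of $\mathcal E$. Conversely, if this map is holomorphic, the family is a pull-back of the analytic family $\Phi^{-1}$ of Step 1, so it is analytic.
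\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2} and of their corollary}

By their universal property, the charts of Theorem \ref{chart} are holomorphically compatible. They make the Hausdorff, second countable space $\Cl(Z)$ a reduced complex space, locally of finite dimension. The holomorphic maps to it from a reduced complex space or a Banach analytic set are exactly the analytic families. A function which is holomorphic in the charts is therefore holomorphic along every analytic family. The converse holds because the inverse of a chart is itself an analytic family. With Lemma \ref{ftop}, this proves Corollary \ref{main} and the case $\beta=0$ of Theorem \ref{T1}.

For $\beta\in\,]0,1[$, Propositions \ref{extension} and \ref{propagation} show that the restriction map $\Cl(Z)\to\Cl(Z_\beta)$ is a homeomorphism which identifies the analytic families on both sides. So it also identifies the sheaves of holomorphic functions. With Lemma \ref{ftop}, this proves Theorem \ref{T2} and the remaining cases of Theorem \ref{T1}. \qed

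\end{document}
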